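\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\U}{{\rm U}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\Yt}{{\rm Y}^{\rm tw}}
\newcommand{\Ar}{{\rm A}}
\newcommand{\W}{{\rm W}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bo}{\mathfrak{b}}
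\newcommand{\bi}{\bar\imath}
\newcommand{\bj}{\bar\jmath}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}

\title{The Centralizer Construction and a Twisted Yangian\\
for the Periplectic Lie Superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Olshanski's centralizer construction to the periplectic Lie
superalgebras $\p_N$. The projective limit of the centralizers of $\p_m$ in
$\U(\p_{n+m})$ is identified with a new superalgebra, which we present by a
single reflection equation. It maps onto each of the centralizers, it is a
coideal subalgebra of the Yangian of $\gl_{n|n}$, and it deforms the enveloping
algebra of the untwisted current superalgebra $\p_n[x]$. We also prove that its
truncations are the finite $W$-superalgebras of $\p_N$ associated with
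rectangular nilpotent elements, and we classify the finite-dimensional
irreducible representations of the new superalgebra and of its truncations.

\medskip\noindent
{\it Key words:} periplectic Lie superalgebra; centralizer construction;
twisted Yangian; finite $W$-superalgebra

\smallskip\noindent
{\it 2020 Mathematics Subject Classification:} 17B35; 17B37
\end{abstract}

\section{Introduction}\label{sec:int}

The {\it Yangians\/} and {\it twisted Yangians\/} are deformations of enveloping
algebras of polynomial current Lie algebras. They are usually defined by matrix
relations involving a solution of the Yang--Baxter equation; see the book by
Molev~\cite{M} for their structure and representations. Olshanski~\cite{O1,O2}
found that they are also determined by the classical Lie algebras alone, with no
$R$-matrix given in advance. Namely, for fixed $n$ the centralizers of $\gl_m$ in
$\U(\gl_{n+m})$ form a projective system of filtered algebras, and
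\begin{equation}\label{ols}
\varprojlim_m\ \U(\gl_{n+m})^{\gl_m}\cong {\rm Z}\ot\Y(\gl_n),
\end{equation}
where ${\rm Z}$ is a polynomial algebra which comes from the Casimir elements.
For the orthogonal and symplectic series the place of $\Y(\gl_n)$ is taken by the
twisted Yangians; see Olshanski~\cite{O3} and Molev and Olshanski~\cite{MO}.

Two series of classical Lie superalgebras have no purely even counterpart. They
are the {\it queer\/} superalgebras $\mathfrak{q}_N$ and the {\it periplectic\/}
superalgebras $\p_N$. Yangians for both were introduced by Nazarov~\cite{N1}. The
analogue of \eqref{ols} for the queer series was proved by Nazarov and
Sergeev~\cite{NS}, and it recovers the Yangian $\Y(\mathfrak{q}_n)$. To our
knowledge the periplectic case has remained open. The superalgebra $\p_N$ has no
nondegenerate invariant bilinear form and the center of $\U(\p_N)$ is trivial; see
Scheunert~\cite{S}. The natural candidate for the limit is the Hopf superalgebra
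$\Y(\p_n)$ of \cite{N1,N3}. It deforms the enveloping algebra of the twisted
current superalgebra
\[
\{X(x)\in\gl_{n|n}[x]\ |\ X(-x)=-X(x)^t\},
\]
where $t$ is the anti-involution which defines $\p_n$.

In this paper we determine the limit, and it turns out to deform a different
current superalgebra. We introduce the {\it twisted Yangian\/} $\Yt(\p_n)$,
generated by the coefficients of a matrix series $S(u)=1+S^{(1)}u^{-1}+\cdots$
subject to the reflection equation
\begin{multline}\label{reint}
\Big(1-\frac{P}{u-v}\Big)S_1(u)\Big(1-\frac{Q}{u-v-1}\Big)S_2(v)\\
=S_2(v)\Big(1-\frac{Q}{u-v+1}\Big)S_1(u)\Big(1-\frac{P}{u-v}\Big).
\end{multline}
Here $P$ is the permutation operator and $Q$ is its partial transpose. In contrast
with the relations of the orthogonal and symplectic twisted Yangians and of
$\Y(\p_n)$, the sum $u+v$ does not occur. Our main result (see
Theorem~\ref{thm:main} below) is the isomorphism
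\begin{equation}\label{mainint}
\varprojlim_m\ \U(\p_{n+m})^{\p_m}\cong\Yt(\p_n).
\end{equation}
Moreover, every centralizer in \eqref{mainint} is a quotient of $\Yt(\p_n)$. We
deduce that $\Yt(\p_n)$ is a flat deformation of $\U(\p_n[x])$ and a coideal
subalgebra of $\Y(\gl_{n|n})$.

Yangians also describe finite $W$-algebras. For nilpotent elements with Jordan
blocks of equal size this was shown by Ragoucy and Sorba~\cite{RS} in type $A$, by
Brown~\cite{B} in types $B$, $C$, $D$, and by Poletaeva and Serganova~\cite{PS} for
$\mathfrak{q}_N$. Arbitrary nilpotent elements of $\gl_N$ and even nilpotent
elements of $\gl_{M|N}$ were treated by Brundan and Kleshchev~\cite{BK1} and
Peng~\cite{P}. The principal $W$-superalgebra of $\p_N$ was considered by Chen and
Cheng~\cite{CC} in their study of Whittaker modules. We prove that the
$W$-superalgebra of $\p_{n\ell}$ associated with $n$ Jordan blocks of size $\ell$ is
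the quotient of $\Yt(\p_n)$ by the relations $S^{(r)}=0$ for $r>\ell$, and we write
down its generators (Theorem~\ref{thm:w}). The finite-dimensional irreducible
representations of $\Yt(\p_n)$ and of these quotients are classified in
Theorem~\ref{thm:rep}.

The general plan of the proof of \eqref{mainint} is that of \cite{O2,MO}. The
invariant theory it requires is supplied by a theorem of Deligne, Lehrer and
Zhang~\cite{DLZ}. To prove algebraic independence we specialize the large block
of a Schur complement to a diagonal matrix. This argument, and its use for the
Poincar\'e--Birkhoff--Witt theorem, are adapted from Hopkins and Molev~\cite{HM}.
The generators of the $W$-superalgebras are obtained by inverting a corner of the
resolvent, as was done for $\gl_N$ by De~Sole, Kac and Valeri~\cite{DKV}.

\section{Definitions and preliminaries}\label{sec:def}

We work over $\CC$. Tensor products, commutators, centralizers and modules are
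understood in the $\ZZ_2$-graded sense. Let $V=V_n$ be the superspace with the
basis $e_i$, $i=\pm1,\dots,\pm n$. The parity $\bi$ of $e_i$ is $0$ for $i>0$ and $1$
for $i<0$. Let $E_{ij}\in\End V$ be the matrix units, so that
$\str E_{ij}=(-1)^{\bi}\delta_{ij}$. The formula
\begin{equation}\label{t}
E_{ij}^{\,t}=(-1)^{\bi(\bj+1)}E_{-j,-i}
\end{equation}
defines an involutive anti-automorphism of the superalgebra $\End V$, and
$\str X^t=-\str X$. We use the same formula for linear maps between different
spaces $V_n$. Set
\[
\p_n=\{X\in\End V\ |\ X^t=-X\},\qquad \s_n=\{X\in\End V\ |\ X^t=X\}.
\]
Then $\p_n$ is the {\it periplectic Lie superalgebra}. Its even part is isomorphic
to $\gl_n$, and $\End V=\p_n\oplus\s_n$ is a decomposition of $\p_n$-modules.

By a {\it matrix\/} over a superalgebra $\Ac$ we always mean an even element $X$ of
$\Ac\ot\End V$. We let $t$ act on the second factor. If the entries of $X$ and $Y$
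supercommute then $(XY)^t=Y^tX^t$. We call $X$ {\it self-adjoint\/} if $X^t=X$. Fix
a basis $\{Y_\alpha\}$ of $\s_n$ consisting of elements $E_{ij}+E_{ij}^{\,t}$. A
self-adjoint matrix can be written as $X=\sum x_\alpha\ot Y_\alpha$, and we call
the elements $x_\alpha\in\Ac$ its {\it components}. As usual, $X_1$ and $X_2$ are the
two copies of a matrix $X$ in $\Ac\ot\End V\ot\End V$, while $t_1$, $t_2$ and $\str_1$
denote the partial transpositions and the partial supertrace.

Introduce the operators
\[
P=\sum_{i,j}(-1)^{\bj}E_{ij}\ot E_{ji},\qquad
Q=P^{t_1}=-P^{t_2}=-\sum_{i,j}(-1)^{\bi\bj}E_{ij}\ot E_{-i,-j}.
\]
The sign in $P^{t_1t_2}=-P$ is the feature which distinguishes the periplectic
case from the orthogonal and symplectic ones. We have
\[
P(e_i\ot e_j)=(-1)^{\bi\bj}e_j\ot e_i,\qquad
Q(e_i\ot e_j)=-(-1)^{\bi}\delta_{i,-j}\,\omega,\qquad
\omega=\sum_k e_k\ot e_{-k}.
\]
Hence
\begin{equation}\label{pq}
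P^2=1,\quad PQ=Q,\quad QP=-Q,\quad Q^2=0,\quad \str_1P=1,\quad \str_1Q=-1.
\end{equation}
For any matrix $X$ we have $PX_1=X_2P$ and $X_1P=PX_2$. Applying $t_1$ we get
\begin{equation}\label{qx}
X_2Q=X_1^tQ,\qquad QX_2=QX_1^t.
\end{equation}

The tensor $P$ is nondegenerate and $\p_n$-invariant, and it lies in
$\p_n\ot\s_n+\s_n\ot\p_n$. Its part in $\p_n\ot\s_n$ is $(P-Q)/2$. Therefore
$Q-P=\sum X_\alpha\ot Y_\alpha$ for a basis $\{X_\alpha\}$ of $\p_n$. We regard this
tensor as a self-adjoint matrix
\[
F=\sum_\alpha X_\alpha\ot Y_\alpha\in\U(\p_n)\ot\End V.
\]
Up to normalization, it is the substitute for the Casimir tensor which is used
in \cite{BDE,CP}. Call a matrix $G$ over a superalgebra containing $\U(\p_n)$
{\it invariant\/} if it commutes with $X\ot1+1\ot X$ for all $X\in\p_n$. All powers
of $F$ are invariant. Since
\[
\sum_\alpha (X_\alpha\ot1\ot1+1\ot1\ot X_\alpha)(1\ot Y_\alpha\ot1)
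=F_1+P(Q-P)P=F_1-P-Q,
\]
a matrix $G$ is invariant if and only if
\begin{equation}\label{inv}
[F_1,G_2]=[P+Q,G_2].
\end{equation}
For $G=F$ these are the commutation relations of $\p_n$.

The next lemma will be used in Sections~\ref{sec:oa} and~\ref{sec:w}. A congruence
of matrices modulo a left ideal is understood entrywise.

\begin{lem}\label{lem:reorder}
Let $G$ be an invariant self-adjoint matrix over $\U(\p_n)$ and let $I$ be a left
ideal of $\U(\p_n)$. Suppose that $\pi$, $\pi'$, $Z$ are matrices over $\CC$ such that
$\pi'F\pi\equiv Z \bmod I$. Then
\[
\pi'F\pi\,G\equiv ZG+\pi'\big((\str\pi)\,G-\str(G\pi)-\pi^tG+G\pi^t\big)\mod I.
\]
\end{lem}

\begin{proof}
We have $\str_1(PX_1)=X$ for any matrix $X$. So by \eqref{inv},
\[
\pi'F\pi\,G=\pi'\str_1(PF_1G_2\pi_1)
=\str_1\big(PG_2(\pi'F\pi)_1\big)+\pi'\str_1\big(P[P+Q,G_2]\pi_1\big).
\]
The first summand is congruent to $\str_1(PG_2Z_1)=ZG$. By \eqref{pq} and
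\eqref{qx},
\[
P[P+Q,G_2]\pi_1=G_2\pi_1-G_1\pi_1+Q\pi_2^tG_2-G_2Q\pi_2^t,
\]
and it remains to apply $\str_1$.
\end{proof}

Finally, set $R(u)=1-Pu^{-1}$. The {\it Yangian\/} $\Y(\gl_{n|n})$ is generated by
the entries of matrices $T^{(r)}$, $r\geqslant1$, where the series
$T(u)=1+\sum T^{(r)}u^{-r}$ satisfies
\begin{equation}\label{rtt}
R(u-v)\,T_1(u)T_2(v)=T_2(v)T_1(u)\,R(u-v).
\end{equation}
Its coproduct takes $T(u)$ to the matrix product of two copies of $T(u)$. Let $\Ec$
be the tensor $-P$ regarded as a matrix over $\U(\gl_{n|n})$. Then $1+\Ec u^{-1}$
satisfies \eqref{rtt}, and $\Ec+\Ec^t=F$. If $T^{(r)}$ is given the degree $r-1$, then
the associated graded algebra of $\Y(\gl_{n|n})$ is $\U(\gl_{n|n}[x])$, with $T^{(r)}$
corresponding to $\Ec x^{r-1}$; see \cite{N2}. The Yangian $\Y(\gl_n)$ is defined by
\eqref{rtt} with $V$ replaced by its even part.

\section{Periplectic reflection equation}\label{sec:re}

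Throughout this section we write $w=u-v$. We consider Laurent series $X(u)$ in
$u^{-1}$ whose coefficients are matrices over a superalgebra. Such a series is
{\it normalized\/} if it has the form $1+X^{(1)}u^{-1}+\cdots$. Nonzero polynomials
in $w$ are not zero divisors among Laurent series in $u^{-1}$ and $v^{-1}$, so we
may allow them as denominators.

\begin{defin}\label{def:tw}
A series $S(u)$ is {\it admissible\/} if $S(u)^t=S(u)$ and
\begin{equation}\label{def}
\begin{split}
w\,[S_1(u),S_2(v)]={}&PS_1(u)S_2(v)-S_2(v)S_1(u)P\\
&+S_1(u)QS_2(v)-S_2(v)QS_1(u).
\end{split}
\end{equation}
The {\it twisted Yangian\/} $\Yt(\p_n)$ is the superalgebra generated by the
components $s_\alpha^{(r)}$ of self-adjoint matrices $S^{(r)}$, $r\geqslant1$, subject
to the condition that $S(u)=1+\sum S^{(r)}u^{-r}$ is admissible.
\end{defin}

Thus homomorphisms $\Yt(\p_n)\to\Ac$ correspond to normalized admissible series
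over $\Ac$. Put $K^{\pm}=1-Q/(w\pm1)$, so that \eqref{reint} reads
\begin{equation}\label{re}
R(w)\,S_1(u)K^-S_2(v)=S_2(v)K^+S_1(u)\,R(w).
\end{equation}

\begin{prop}\label{prop:re}
A normalized series $S(u)$ is admissible if and only if it satisfies \eqref{re}.
\end{prop}

\begin{proof}
Suppose first that $S(u)^t=S(u)$. By \eqref{pq} and \eqref{qx} we have
$PS_1(u)Q=S_1(u)Q$ and $QS_1(u)P=-QS_1(u)$. Hence
\[
R(w)S_1(u)Q=\frac{w-1}{w}\,S_1(u)Q,\qquad QS_1(u)R(w)=\frac{w+1}{w}\,QS_1(u),
\]
and \eqref{re} multiplied by $w$ becomes \eqref{def}.

It remains to check that \eqref{re} implies $S(u)^t=S(u)$. Multiply \eqref{re} by
$w(w^2-1)$ and put $v=u-1$. This gives $(1-P)S_1(u)QS_2(u-1)=0$. Since $S(u-1)$ is
invertible and $PS_1(u)Q=S_1^t(u)Q$, we get $(S_1(u)-S_1^t(u))\,Q=0$. Now apply $t_1$
and use the invertibility of $P$.
\end{proof}

\begin{prop}\label{prop:ops}
The series $u+F$ is admissible. If $S(u)$ is admissible, then so is each of the
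following series:
\begin{itemize}
\item[\rm(i)] $f(u)S(u+c)$, where $f(u)$ is a scalar Laurent series and $c\in\CC$;
\item[\rm(ii)] $\gamma S(u)\gamma^t$, where $\gamma:V_n\to V_k$ is an even linear map;
\item[\rm(iii)] $S(-u)^{-1}$, provided that $S(u)$ is normalized.
\end{itemize}
\end{prop}

\begin{proof}
We have $F_1Q=F_2Q$ and $QF_1=QF_2$. So for $S(u)=u+F$ the right hand side of
\eqref{def} equals $w\,[P+Q,F_2]$, and the first claim follows from \eqref{inv}.

Part (i) is clear. For (ii), denote by $P'$ and $Q'$ the operators associated with
$V_k$. We have $\gamma_1\gamma_2P=P'\gamma_1\gamma_2$ and
$P\gamma_1^t\gamma_2^t=\gamma_1^t\gamma_2^tP'$. Applying $t_1$ or $t_2$ to the first
relation we obtain
\[
\gamma_2Q\gamma_1^t=\gamma_1^tQ'\gamma_2,\qquad
\gamma_1Q\gamma_2^t=\gamma_2^tQ'\gamma_1.
\]
Now multiply \eqref{def} by $\gamma_1\gamma_2$ on the left and by
$\gamma_1^t\gamma_2^t$ on the right.

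For (iii), we derive from \eqref{re} that
\[
R(w)\,S_2(v)^{-1}(K^-)^{-1}S_1(u)^{-1}=S_1(u)^{-1}(K^+)^{-1}S_2(v)^{-1}R(w).
\]
By \eqref{pq} we have $P(K^{\pm})^{-1}P=K^{\pm}$. Conjugating by $P$ and replacing
$(u,v)$ by $(-v,-u)$ we get \eqref{re} for $S(-u)^{-1}$. So
Proposition~\ref{prop:re} applies.
\end{proof}

In particular, the series $(u+F)^{-1}$ is self-adjoint.

\begin{prop}\label{prop:coact}
Let $S(u)$ be normalized and admissible, let $T(u)$ be a normalized series
satisfying \eqref{rtt}, and suppose that their entries supercommute. Then
$T(u)S(u)T^t(u-1)$ is admissible.
\end{prop}

\begin{proof}
Set $\wt T(u)=T^t(u-1)$. We omit the arguments, which are $u$ in the first copy of
$\End V$ and $v$ in the second. We have
\[
\wt T_1K^-T_2=T_2K^-\wt T_1,\qquad
T_1K^+\wt T_2=\wt T_2K^+T_1,\qquad
R(w)\wt T_1\wt T_2=\wt T_2\wt T_1R(w).
\]
Indeed, the first relation is obtained by applying $t_1$ to \eqref{rtt} and
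replacing $u$ by $u-1$. The second follows from the first by conjugating by $P$ and
interchanging $u$ and $v$. To get the third, apply $t_1t_2$ to \eqref{rtt} and note
that $R(w)^{t_1t_2}=R(-w)$ is proportional to $R(w)^{-1}$. Therefore,
\begin{align*}
R(w)\,T_1S_1\wt T_1\,K^-\,T_2S_2\wt T_2
&=R(w)\,T_1T_2\,S_1K^-S_2\,\wt T_1\wt T_2\\
&=T_2T_1\,S_2K^+S_1\,\wt T_2\wt T_1\,R(w)
=T_2S_2\wt T_2\,K^+\,T_1S_1\wt T_1\,R(w),
\end{align*}
and the claim follows from Proposition~\ref{prop:re}.
\end{proof}

Let $\Theta(r,s)$ be the coefficient of $u^{-r}v^{-s}$ on the right hand side of
\eqref{def}. The defining relations of $\Yt(\p_n)$ give
$[S_1^{(r+1)},S_2^{(s)}]-[S_1^{(r)},S_2^{(s+1)}]=\Theta(r,s)$, where $S^{(0)}=1$.
Summing them we find that for $r,s\geqslant1$
\begin{equation}\label{comm}
[S_1^{(r)},S_2^{(s)}]=[P+Q,S_2^{(r+s-1)}]+\sum_{k=1}^{r-1}\Theta(k,r+s-1-k).
\end{equation}
Define a filtration on $\Yt(\p_n)$ by $\deg s_\alpha^{(r)}=r$. The right hand side of
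\eqref{comm} has degree at most $r+s-1$, so the associated graded algebra is
supercommutative. Fix any total order on the generators. By an {\it ordered
monomial\/} we mean an ordered product of generators in which no odd generator is
repeated. We have proved the following.

\begin{lem}\label{lem:span}
The ordered monomials of degree at most $d$ span the $d$-th term of the
filtration of $\Yt(\p_n)$.
\end{lem}

\begin{example}\label{ex:one}
For $n=1$ we have $S(u)=a(u)\ot1+b(u)\ot E_{1,-1}$, where $a(u)$ is even and $b(u)$
is odd. Taking the entries of \eqref{def} we get $[a(u),a(v)]=0$ and
\begin{gather*}
w\,[a(u),b(v)]=a(u)b(v)+b(v)a(u)-a(v)b(u)-b(u)a(v),\\
(w-2)\,b(u)b(v)+(w+2)\,b(v)b(u)=0.
\end{gather*}
\end{example}

\section{Olshanski algebra associated with $\p_N$}\label{sec:oa}

Fix $n\geqslant1$ and let $N=n+m$ with $m\geqslant0$. Write $V_N=V_n\oplus V'$, where
$V'$ is spanned by the $e_i$ with $|i|>n$. We identify $\p_m$ with the subalgebra
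$\p_N\cap\End V'$ and denote by $\Ar_n(m)$ its centralizer in $\U(\p_N)$. This
centralizer inherits the standard filtration of the enveloping algebra. In this
section $F$ is the matrix associated with $\p_N$.

Suppose that $m\geqslant1$ and set
\[
\pi_+=E_{NN},\qquad \pi_-=E_{-N,-N},\qquad \pi_0=1-\pi_+-\pi_-,\qquad
H=\pi_+-\pi_-\in\p_m.
\]
The eigenvalues of ${\rm ad}\,H$ give a decomposition
$\p_N=\g_{<0}\oplus(\p_{N-1}\oplus\CC H)\oplus\g_{>0}$. Let $I$ be the left ideal of
$\U(\p_N)$ generated by $H$ and $\g_{>0}$. It is stable under right multiplication by
$\U(\p_{N-1})$. By the Poincar\'e--Birkhoff--Witt theorem, the centralizer of $H$
decomposes as
\[
\U(\p_N)^H=\U(\p_{N-1})\oplus\big(I\cap\U(\p_N)^H\big).
\]
Hence the projection onto the first summand is an algebra homomorphism. It
preserves the filtration and commutes with the adjoint action of $\p_{N-1}$, so it
restricts to a homomorphism
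\[
o_m:\Ar_n(m)\to\Ar_n(m-1).
\]

\begin{defin}
The {\it Olshanski algebra\/} $\Ar_n$ is the superalgebra of all sequences
$(a_0,a_1,\dots)$ such that $a_m\in\Ar_n(m)$, $o_m(a_m)=a_{m-1}$ and the degrees of the
$a_m$ are bounded. It is filtered by the maximum of these degrees.
\end{defin}

Let $\gamma:V_N\to V_n$ be the projection along $V'$. Then $\gamma^t$ is the inclusion
of $V_n$. Write $F$ in the corresponding block form and consider the Schur
complement
\begin{equation}\label{schur}
F=\begin{pmatrix}C&B\\ B^t&D\end{pmatrix},\qquad
\Sigma_m(u)=1+Cu^{-1}-B(u+D)^{-1}B^t\,u^{-1}.
\end{equation}
By the formula for the inverse of a block matrix,
\begin{equation}\label{corner}
\Sigma_m(u)^{-1}=\gamma\,(1+Fu^{-1})^{-1}\gamma^t.
\end{equation}

\begin{prop}\label{prop:phi}
The mapping $S(u)\mapsto\Sigma_m(u-m)$ defines a filtration preserving homomorphism
$\varphi_m:\Yt(\p_n)\to\Ar_n(m)$. Moreover, $o_m\circ\varphi_m=\varphi_{m-1}$.
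\end{prop}

\begin{proof}
Start with the admissible series $1+Fu^{-1}$ and apply parts (iii), (ii), (iii)
and (i) of Proposition~\ref{prop:ops}, in this order. By \eqref{corner}, we find
that $\Sigma_m(u-m)$ is admissible. Its coefficient of $u^{-r}$ has degree at most
$r$. For $X\in\p_m$ we have $\gamma X=0$ and $X\gamma^t=0$. As the powers of $F$ are
invariant, the entries of \eqref{corner} belong to $\Ar_n(m)$. This proves the first
claim.

For the second claim we calculate modulo $I$. The entries of $F\pi_+$ and $\pi_-F$
lie in $\CC H+\g_{>0}$, so both matrices are congruent to zero. We use
Lemma~\ref{lem:reorder} with $G=F$, $\pi'=1$ and $\pi=\pi_+$. Since $\str\pi_+=1$ and
$\pi_+^t=\pi_-$, it gives $F\pi_+F\equiv F+F\pi_-$. The block $F'=\pi_0F\pi_0$ is the
matrix associated with $\p_{N-1}$, and we obtain
\[
F^2\pi_0=F(\pi_0+\pi_++\pi_-)F\pi_0\equiv F\pi_0(F'+1).
\]
Congruences modulo $I$ may be multiplied by $F$ on the left and by $F'$ on the right.
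Hence $\pi_0F^r\pi_0\equiv F'(F'+1)^{r-1}$ for all $r\geqslant1$. Thus, as matrices on
$V_{N-1}$,
\[
\pi_0(1+Fu^{-1})^{-1}\pi_0\equiv1-F'(u+1+F')^{-1}=\big(1+F'(u+1)^{-1}\big)^{-1}.
\]
By \eqref{corner}, the homomorphism $o_m$ takes $\Sigma_m(u)$ to $\Sigma_{m-1}(u+1)$.
\end{proof}

So the sequence $(\varphi_m)$ defines a homomorphism $\varphi:\Yt(\p_n)\to\Ar_n$. To
study it we pass to the symmetric algebra $\Sym(\p_N)=\gr\U(\p_N)$. In the next two
lemmas $C$, $B$, $D$ denote the blocks of $F$ regarded as a matrix over $\Sym(\p_N)$.
By \eqref{schur}, the images of $\varphi_m(S^{(1)})$ and $\varphi_m(S^{(r+2)})$ in the
homogeneous parts of degrees $1$ and $r+2$ are respectively
\begin{equation}\label{symb}
C\qquad\text{and}\qquad(-1)^{r+1}BD^rB^t,\quad r\geqslant0.
\end{equation}

\begin{lem}\label{lem:gen}
The components of the matrices \eqref{symb} generate the algebra
$\Sym(\p_N)^{\p_m}$.
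\end{lem}

\begin{proof}
The superalgebra $\p_m$ is the stabilizer of the odd symmetric tensor
$\omega'=\sum_{|k|>n}e_k\ot e_{-k}$. The corresponding supergroup is connected, so it
has the same invariants as $\p_m$. The first fundamental theorem for this supergroup
\cite[Sections~1.3 and~4]{DLZ} states that the invariants in $(V')^{\ot k}$ vanish
for odd $k$, and for even $k$ they are spanned by the images of
$(\omega')^{\ot k/2}$ under the permutations of the factors.

The entries of $C$ are invariant. Up to a change of parity, the entries of $B$ span
a direct sum of copies of the $\p_m$-module $V'$, and the entries of $D$ span a direct
summand of $V'\ot V'$. Symmetric powers are direct summands of tensor powers, so
each invariant polynomial in $B$ and $D$ is the image of a sum of invariant tensors.
It is therefore a linear combination of expressions obtained from products of
entries of $B$ and $D$ by contracting the indices of $V'$ in pairs.

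A factor $B$ carries one such index and a factor $D$ carries two. So each contraction
is, up to a sign, a product of open chains and closed cycles. Since $D^t=D$,
interchanging the two indices of a factor $D$ can only change the sign. Hence the
chains are entries of the matrices $\pm BD^rB^t$ and the cycles are $\pm\str D^r$.
The entries of $D$ supercommute, so $(D^r)^t=D^r$ and $\str D^r=-\str D^r=0$.
\end{proof}

\begin{lem}\label{lem:indep}
If $m\geqslant np$ then the components of $C$ and of $BD^rB^t$ with
$0\leqslant r<p$ freely generate a supercommutative subalgebra of $\Sym(\p_N)$.
\end{lem}

\begin{proof}
The components of $F$ are free generators of $\Sym(\p_N)$, so we may specialize $F$ to
any self-adjoint matrix over a supercommutative algebra. Split $V'$ into $p$ copies
of $V_n$ and a copy of $V_{m-np}$. Choose distinct numbers $c_1,\dots,c_p$ and
self-adjoint matrices $Z_1,\dots,Z_p$ on $V_n$ whose components are independent
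variables. Keep $C$ unchanged and put
\[
D={\rm diag}(c_1,\dots,c_p,0),\qquad B=(1+Z_1,\dots,1+Z_p,0),
\]
where the diagonal blocks of $D$ are scalar matrices. Then
\[
BD^rB^t-\sum_jc_j^r=2\sum_jc_j^rZ_j+\sum_jc_j^rZ_j^2.
\]
The Vandermonde matrix $[c_j^r]$ with $0\leqslant r<p$ is invertible. So the
components of these $p$ matrices and of $C$ are polynomials without constant terms
whose linear parts are linearly independent. A nontrivial relation between them
is impossible, because its part of the lowest degree would be a nontrivial relation
between the linear parts.
\end{proof}

\begin{thm}\label{thm:main}
The homomorphism $\varphi:\Yt(\p_n)\to\Ar_n$ is an isomorphism of filtered
superalgebras. Moreover, for all $m$ and $d$ the homomorphism $\varphi_m$ maps the
$d$-th term of the filtration of $\Yt(\p_n)$ onto the $d$-th term of the filtration of
$\Ar_n(m)$. This map is bijective if $m\geqslant n(d-1)$.
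\end{thm}

\begin{proof}
Let $a\in\Ar_n(m)$ have degree $d$. Its leading term is a homogeneous element of
$\Sym(\p_N)^{\p_m}$. By Lemma~\ref{lem:gen}, there is an element $y$ of degree at most
$d$ such that $a-\varphi_m(y)$ has degree less than $d$. Surjectivity follows by
induction on $d$.

An ordered monomial of degree at most $d$ only involves $S^{(1)},\dots,S^{(d)}$. If
$m\geqslant n(d-1)$, then the images of these monomials are linearly independent by
Lemma~\ref{lem:indep} with $p=d-1$. Together with Lemma~\ref{lem:span}, this proves
the last claim and the injectivity of $\varphi$.

Finally, let $(a_m)\in\Ar_n$ have degree at most $d$. For each $m\geqslant n(d-1)$
there is a unique $y_m$ of degree at most $d$ with $\varphi_m(y_m)=a_m$. By
Proposition~\ref{prop:phi}, all the $y_m$ are equal to one element $y$, and
$\varphi(y)=(a_m)$.
\end{proof}

In particular, for every $m$ the centralizer $\Ar_n(m)$ is generated by the entries
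of the matrices $\gamma F^r\gamma^t$. The proof also yields the
Poincar\'e--Birkhoff--Witt theorem for the twisted Yangian. Introduce a second
filtration by $\deg's_\alpha^{(r)}=r-1$ and denote the associated graded algebra by
$\gr'\Yt(\p_n)$.

\begin{cor}\label{cor:pbw}
The ordered monomials form a basis of $\Yt(\p_n)$. The mapping
$Fx^{r-1}\mapsto S^{(r)}$ defines an isomorphism $\U(\p_n[x])\to\gr'\Yt(\p_n)$.
\end{cor}

\begin{proof}
The first statement was established in the proof of Theorem~\ref{thm:main}. The sum
over $k$ in \eqref{comm} has $\deg'$ at most $r+s-3$. Comparing with \eqref{inv}, we
see that the mapping defines a surjective homomorphism. Hence each term of the
second filtration is spanned by the ordered monomials of the appropriate degrees.
They are linearly independent, so the homomorphism takes a
Poincar\'e--Birkhoff--Witt basis to a basis.
\end{proof}

\begin{cor}\label{cor:coideal}
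The mapping $S(u)\mapsto T(u)T^t(u-1)$ identifies $\Yt(\p_n)$ with a left coideal
subalgebra of $\Y(\gl_{n|n})$.
\end{cor}

\begin{proof}
The constant series $1$ is admissible, so the mapping is a homomorphism by
Proposition~\ref{prop:coact}. It takes $S^{(r)}$ to $T^{(r)}+(T^{(r)})^t$ plus terms of
degree less than $r-1$. Since $\Ec+\Ec^t=F$, the associated graded map is the inclusion
$\U(\p_n[x])\subset\U(\gl_{n|n}[x])$. Thus the homomorphism is injective. The coproduct
takes $T(u)T^t(u-1)$ to $T(u)S(u)T^t(u-1)$, where the entries of $T(u)$ lie in the first
tensor factor and those of $S(u)$ in the second.
\end{proof}

\section{Rectangular finite $W$-superalgebras}\label{sec:w}

Now let $N=n\ell$ with $\ell\geqslant1$. We label the basis of $V_N$ by the pairs
$(i,a)$, where $i=\pm1,\dots,\pm n$ and $a=1,\dots,\ell$. The parity of $(i,a)$ is $\bi$
and the opposite index is $(-i,a')$, where $a'=\ell+1-a$. A matrix $X$ on $V_N$ is then
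an $\ell\times\ell$ array of matrices $X_{ab}$ on $V_n$, and $(X^t)_{ab}=(X_{b'a'})^t$.
Let $\pi_a$ be the projection onto the $a$-th copy of $V_n$. We have
$\pi_a^t=\pi_{a'}$ and $\str\pi_a=0$.

The element $\sum_a\frac12(a'-a)\pi_a\in\p_N$ defines a grading
$\p_N=\bigoplus_{j\in\ZZ}\g_j$. The subalgebra $\m=\g_{<0}$ consists of the strictly
lower block triangular elements of $\p_N$. By the invariance of $F$, the entries of
$F_{ab}$ lie in $\g_{a-b}$. Let $J\in\s_N$ be the matrix with the blocks
$J_{ab}=\delta_{a+1,b}$ and define an even linear function $\chi$ on $\p_N$ by
$(\chi\ot1)(F)=-J$. On the even part $\gl_N$ it is given by the trace pairing with a
nilpotent matrix having $n$ Jordan blocks of size $\ell$. Since $\chi$ vanishes on $\g_j$
for $j\ne-1$, it restricts to a character of $\m$.

Let $I_\chi$ be the left ideal of $\U(\p_N)$ generated by the elements $Y-\chi(Y)$ with
$Y\in\m$, and put $\Mc=\U(\p_N)/I_\chi$. The {\it finite $W$-superalgebra\/} is the space
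\[
\W_{n,\ell}=\Mc^{\,{\rm ad}\,\m}
\]
with the product induced from $\U(\p_N)$. It acts on $\Mc$ on the right, and the natural
map $\U(\p_N)^{\m}\to\W_{n,\ell}$ is a homomorphism.

Set $\varepsilon_a=1$ if $a\leqslant\ell/2$ and $\varepsilon_a=0$ otherwise. For
$a\geqslant b$ put $F_{ab}(u)=\delta_{ab}(u-\varepsilon_a)+F_{ab}$ and introduce the
polynomial
\begin{equation}\label{lax}
L(u)=\sum F_{a_k,a_{k-1}+1}(u)\cdots F_{a_2,a_1+1}(u)\,F_{a_1,1}(u)
=u^\ell+L^{(1)}u^{\ell-1}+\dots+L^{(\ell)},
\end{equation}
summed over all $k\geqslant1$ and $0<a_1<\dots<a_k=\ell$. For instance, if $\ell=2$ then
\[
L(u)=(u+F_{22})(u-1+F_{11})+F_{21}.
\]
We indicate images in $\Mc$ by a bar.

\begin{prop}\label{prop:lax}
The entries of $\overline L(u)$ belong to $\W_{n,\ell}[u]$, and the series
$u^{-\ell}\,\overline L(u)$ is admissible.
\end{prop}

\begin{proof}
Put $G(u)=(u+F)^{-1}$. Let $\gamma:V_N\to V_n$ be the projection onto the first copy of
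$V_n$. Then $\gamma^t$ is the inclusion of the last copy, so that
$G_{1\ell}(u)=\gamma G(u)\gamma^t$. For $Y\in\m$ we have $\gamma Y=0$ and $Y\gamma^t=0$.
Hence $G_{1\ell}(u)$ is a series of matrices over $\U(\p_N)^\m$. By
Proposition~\ref{prop:ops}, the series $\overline G_{1\ell}(-u)$ over $\W_{n,\ell}$ is
admissible.

Let $a<b$. Apply Lemma~\ref{lem:reorder} to the coefficients of $G(u)$, with
$\pi'=\pi_a$, $\pi=\pi_b$ and $Z=-\pi_aJ\pi_b$, and take the block $(a,\ell)$. The term with
$\str\pi_b$ vanishes. The terms $\str(G\pi_b)$ and $G\pi_{b'}$ do not contribute, because
$a\ne\ell$ and $b'\ne\ell$. Therefore,
\[
F_{ab}G_{b\ell}(u)\equiv-\delta_{a+1,b}\,G_{b\ell}(u)-\delta_{a'b}\,G_{a\ell}(u)
\mod I_\chi.
\]
Note that $a<a'$ exactly when $\varepsilon_a=1$. So the block $(a,\ell)$ of the identity
$(u+F)G(u)=1$ gives the recurrence
\[
\overline G_{a+1,\ell}(u)=\sum_{b\leqslant a}F_{ab}(u)\,\overline G_{b\ell}(u),
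\qquad a=1,\dots,\ell,
\]
where $\overline G_{\ell+1,\ell}(u)$ stands for $\bar1$. Solving it we get
$L(u)\,\overline G_{1\ell}(u)=\bar1$. Since $L(u)$ is monic of degree $\ell$, the series
$u^\ell\,\overline G_{1\ell}(u)$ is normalized and hence invertible over $\W_{n,\ell}$.
Using the right action of $\W_{n,\ell}$ on $\Mc$ we obtain
$\overline L(u)=\overline G_{1\ell}(u)^{-1}$. This proves the first claim. The second
follows by applying Proposition~\ref{prop:ops}(iii) to
$(-u)^\ell\,\overline G_{1\ell}(-u)$.
\end{proof}

\begin{thm}\label{thm:w}
The mapping $S(u)\mapsto u^{-\ell}\,\overline L(u)$ defines a surjective homomorphism
$\Yt(\p_n)\to\W_{n,\ell}$. Its kernel is the two-sided ideal generated by the components
of the matrices $S^{(r)}$ with $r>\ell$. The ordered monomials in the components of
$\overline L^{(1)},\dots,\overline L^{(\ell)}$ form a basis of $\W_{n,\ell}$.
\end{thm}

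\begin{proof}
By Proposition~\ref{prop:lax}, we have a homomorphism which vanishes on the indicated
ideal. By Lemma~\ref{lem:span}, the quotient by this ideal is spanned by the ordered
monomials in the components of $S^{(1)},\dots,S^{(\ell)}$. So it suffices to prove the
last statement.

We use the Kazhdan filtration, in which $\g_j$ has degree $j+1$. By the
Poincar\'e--Birkhoff--Witt theorem, $\gr\Mc$ is the polynomial superalgebra
$\Rc=\Sym(\g_{\geqslant0})$, whose generators have positive degrees, and
$\gr\W_{n,\ell}$ is a subalgebra of the graded algebra $\Rc^\m$. Let $\bo$ be the space of
lower block triangular elements of $\s_N$. The image of $F$ over $\Rc$ is $-J+X$, where
$X$ is the generic element of $\bo$. Thus $\Rc$ is the algebra of polynomial functions on
$\bo$. By the invariance of $F$, an element $Y\in\m$ acts on it as the vector field
\begin{equation}\label{vf}
X\mapsto[Y,J]-[Y,X].
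\end{equation}

Denote by $\lambda^{(r)}$ the image of $\overline L^{(r)}$ in the part of $\Rc$ of Kazhdan
degree $r$. Its components lie in $\gr\W_{n,\ell}$. By \eqref{lax}, it has no constant term
and its linear part is
\[
\Lambda_r(X)=\sum_{a-b=r-1}X_{ab},\qquad r=1,\dots,\ell.
\]
Consider $\Lambda=(\Lambda_1,\dots,\Lambda_\ell)$ as a map from the space of all lower block
triangular elements of $\End V_N$ to $(\End V_n)^\ell$. It is surjective and commutes with
$t$. If $Y$ has a single nonzero block $Y_{ab}$ with $a>b$, then $[Y,J]$ has the block
$Y_{ab}$ in the position $(a,b+1)$ and the block $-Y_{ab}$ in the position $(a-1,b)$. Hence
the kernel of $\Lambda$ consists of the commutators $[Y,J]$ with strictly lower block
triangular $Y$. As $[Y,J]^t=-[Y^t,J]$, taking the self-adjoint parts we see that $\Lambda$
induces an isomorphism
\begin{equation}\label{slice}
\bo/[\m,J]\cong\s_n^{\,\ell}.
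\end{equation}
In particular, the components of $\lambda^{(1)},\dots,\lambda^{(\ell)}$ have linearly
independent linear parts. So they freely generate a supercommutative subalgebra of
$\Rc^\m$.

We claim that this subalgebra is all of $\Rc^\m$. Let $f\in\Rc^\m$ be nonzero and
homogeneous of Kazhdan degree $d$, and let $f_0$ be its part of the lowest degree in the
ordinary sense. By \eqref{vf}, the polynomial $f_0$ is annihilated by the constant vector
fields $[Y,J]$. By \eqref{slice}, it is a polynomial in the components of the $\Lambda_r$.
Subtract from $f$ the same polynomial in the components of the $\lambda^{(r)}$. The
difference is an invariant of Kazhdan degree $d$ all of whose terms have a greater ordinary
degree than $f_0$. The ordinary degree cannot exceed $d$, so after finitely many steps we
arrive at zero.

Thus $\gr\W_{n,\ell}=\Rc^\m$ is freely generated by the components of the $\lambda^{(r)}$,
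which completes the proof.
\end{proof}

For $n=1$ the theorem describes the principal $W$-superalgebra of $\p_\ell$. It has $\ell$
even and $\ell$ odd generators, which satisfy the relations of Example~\ref{ex:one}.

\section{Finite-dimensional representations of $\Yt(\p_n)$}\label{sec:rep}

We shall reduce the classification to that for $\Y(\gl_n)$, in the way in which Kac~\cite{K}
treats Lie superalgebras with a three-term grading. By Corollary~\ref{cor:pbw}, the mapping
$F\mapsto S^{(1)}$ embeds $\U(\p_n)$ into $\Yt(\p_n)$. By \eqref{inv} and \eqref{comm}, the
matrices $S^{(r)}$ are invariant.

Let $\rho_+$ and $\rho_-$ be the projections onto the even and odd parts of $V_n$ and put
$z=\rho_+-\rho_-\in\p_n$. For a matrix $X$ write $X_{+-}=\rho_+X\rho_-$, and similarly for
the other pairs of signs. The eigenvalues of ${\rm ad}\,z$ define a grading of $\Yt(\p_n)$ by
{\it weights}. The entries of $S_{+-}(u)$, $S_{++}(u)$ and $S_{-+}(u)$ have the weights $-2$,
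$0$ and $2$, and $S_{--}(u)=S_{++}(u)^t$. The subalgebra $\Y^0$ of weight zero is purely even.

Let $M$ be a finite-dimensional module on which $z$ is diagonalizable. Suppose that $c$ is an
eigenvalue of $z$ and all the eigenvalues lie in $c-2\ZZ_{\geqslant0}$. We then call the
$c$-eigenspace the {\it top\/} of $M$ and denote it by $M^\circ$. Every finite-dimensional
irreducible module has a top, since it is generated by an eigenvector of $z$.

The entries of $S_{-+}(u)$ annihilate $M^\circ$. Multiply \eqref{def} by $\rho_+\ot\rho_+$ on
both sides. By \eqref{qx}, the terms containing $Q$ become
\[
S_{+-}(u)_1\,Q\,S_{-+}(v)_2-S_{+-}(v)_2\,Q\,S_{-+}(u)_1,
\]
so they vanish on $M^\circ$. What remains is relation \eqref{rtt} for $S_{++}(u)$. Hence
$M^\circ$ is a $\Y(\gl_n)$-module with $T(u)$ acting as $S_{++}(u)$.

Recall that an {\it evaluation module\/} over $\Y(\gl_n)$ is a finite-dimensional irreducible
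module with $T^{(r)}=0$ for $r>1$. This is the same as a finite-dimensional irreducible
$\gl_n$-module. We shall use two known facts about a finite-dimensional irreducible
$\Y(\gl_n)$-module $E$. First, after multiplying $T(u)$ by a suitable series in
$1+u^{-1}\CC[[u^{-1}]]$, the module $E$ becomes a subquotient of a tensor product of evaluation
modules \cite[Section~3.4]{M}. Second, if $T^{(r)}=0$ on $E$ for all $r>\ell$, then $E$ is a
subquotient of a tensor product of $\ell$ evaluation modules \cite[Chapter~7]{BK2}.

\begin{thm}\label{thm:rep}
The correspondence $M\mapsto M^\circ$ is a bijection between the finite-dimensional
irreducible $\Yt(\p_n)$-modules, up to isomorphism and change of parity, and the isomorphism
classes of finite-dimensional irreducible $\Y(\gl_n)$-modules. The action on $M$ factors
through $\W_{n,\ell}$ if and only if $T^{(r)}=0$ on $M^\circ$ for all $r>\ell$.
\end{thm}

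\begin{proof}
Order the generators by increasing weight. An ordered monomial of weight zero either
involves only $S_{++}(u)$ or ends with a generator of weight $2$. So the actions of $\Y^0$ and
$\Y(\gl_n)$ on a top determine each other and have the same image.

Let $M$ be irreducible. Any nonzero $\Y^0$-submodule of $M^\circ$ generates $M$, and so it
coincides with $M^\circ$. Thus $M^\circ$ is irreducible, and it is purely even or purely odd.
Consider the module induced from $M^\circ$, regarded as a module over the subalgebra of
non-negative weights. It maps onto $M$, and its $c$-eigenspace is $M^\circ$. A proper submodule
is a sum of eigenspaces of $z$ and does not meet $M^\circ$. Hence $M$ is the only irreducible
quotient. This shows that the correspondence is well defined and injective.

Now let $E_1,\dots,E_\ell$ be evaluation modules. We construct a finite-dimensional module
$M_\ell$ with the top $E_1\ot\dots\ot E_\ell$ on which $u^\ell S(u)$ is a polynomial in $u$. For
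$\ell=0$ take $S(u)=1$. For $\ell=1$ take $S(u)=1+Fu^{-1}$ acting on the $\p_n$-module induced
from $E_1$, where $E_1$ is a module over the subalgebra of non-negative weights with the weight
$2$ acting by zero. This module is finite-dimensional because the elements of weight $-2$ are
odd.

Let $\ell\geqslant2$ and let $M'$ be a module constructed for $E_2,\dots,E_{\ell-1}$. Denote by
$L'(u)$ the action of $u^{\ell-2}S(u)$ on it. The proof of Proposition~\ref{prop:coact} shows
that $u-1+\Ec^t$ satisfies \eqref{rtt} together with $u+\Ec$. Hence the matrices $\Ec_{++}$ and
$(\Ec^t-1)_{++}$ satisfy the same relations as $T^{(1)}$ in $\Y(\gl_n)$. Their entries generate
the enveloping algebras of the two commuting copies of $\gl_n$ in $\gl_{n|n}$. Let them act on
$E_1\ot E_\ell$ as $T^{(1)}$ does on the first and the second factor, respectively. Inducing as
above, we get a finite-dimensional $\gl_{n|n}$-module $M''$ with the top $E_1\ot E_\ell$. By
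Propositions~\ref{prop:coact} and~\ref{prop:ops}(i), the formula
\[
u^\ell S(u)\mapsto(u+\Ec)\,L'(u)\,(u-1+\Ec^t)
\]
defines a module structure on $M_\ell=M''\ot M'$. Since $\Ec+\Ec^t=F$, the element $z$ acts as
the sum of its actions on the factors plus a constant. So the top of $M_\ell$ is the tensor
product of the tops. It is annihilated by the entries of $(\Ec^t)_{-+}$ and $L'(u)_{-+}$.
Therefore $u^\ell S_{++}(u)$ acts on it as
\[
(u+\Ec)_{++}\,L'(u)_{++}\,(u-1+\Ec^t)_{++},
\]
which gives the module $E_1\ot\dots\ot E_\ell$, as required.

Intersect a composition series of $M_\ell$ with its top. We find that each irreducible
subquotient of $E_1\ot\dots\ot E_\ell$ is the top of an irreducible subquotient of $M_\ell$. By
Theorem~\ref{thm:w}, the latter is a $\W_{n,\ell}$-module. The second fact recalled above now
shows that each $E$ with $T^{(r)}=0$ for $r>\ell$ is the top of an irreducible
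$\W_{n,\ell}$-module. The converse is clear. Finally, multiplication of $S(u)$ by a scalar series
with constant term $1$ is an automorphism of $\Yt(\p_n)$. So the first fact shows that the
correspondence is surjective.
\end{proof}

By Drinfeld's theorem (see \cite[Section~3.4]{M}), the finite-dimensional irreducible
$\Yt(\p_n)$-modules are thus parameterized, up to parity, by the tuples of series
$\nu_1(u),\dots,\nu_n(u)\in1+u^{-1}\CC[[u^{-1}]]$ such that
\[
\frac{\nu_i(u)}{\nu_{i+1}(u)}=\frac{P_i(u+1)}{P_i(u)},\qquad i=1,\dots,n-1,
\]
for some monic polynomials $P_i(u)$. The $\W_{n,\ell}$-modules correspond to the tuples in which
all $u^\ell\nu_i(u)$ are polynomials.

\begin{remark}
Two questions are not answered here. Theorem~\ref{thm:main} shows that the kernel of
$\varphi_m$ has no nonzero elements of degree at most $1+m/n$, but we do not know generators of
this kernel. We also expect the $W$-superalgebras of $\p_N$ associated with non-rectangular
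nilpotent elements to be truncations of shifted versions of $\Yt(\p_n)$, as in \cite{BK1,P}. We
have no proof of this.
\end{remark}

\end{document}
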